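\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Twistings of the free tensor category\\ in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{exam}{Example}
\newenvironment{pf}{\noindent Proof:\par}{\hfill$\Box$\par\medskip}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bH}{\mathbf H}
\newcommand{\hH}{\widehat{\mathbf H}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}
\maketitle
\begin{abstract}
We classify the associativity constraints of the free tensor category over every commutative ring whose Jacobson radical contains a prime $p$. This includes all fields of characteristic $p$ and all $p$-adically complete rings. Every constraint gives a Hecke category, and we determine exactly which parameters occur. The non-abelian cohomology classes with a given parameter form a torsor under an explicit group of additive power series. Over a field of odd characteristic all constraints give equivalent monoidal categories, while their cohomology classes correspond to the automorphisms of the additive formal group.
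\end{abstract}

\tableofcontents

\section{introduction}
The free tensor category over a commutative ring $k$ is the product $\T_k$ of the categories of finitely generated $kS_n$-modules, $n\ge0$. Its tensor product is induction from $S_a\times S_b$ to $S_{a+b}$. To twist $\T_k$ is to replace the associativity constraint, keeping the category and the tensor product. Let $Ms(\T_k)$ be the set of constraints up to $k$-linear monoidal equivalence. The non-abelian cohomology $h^3(\T_k)$ is the finer quotient in which only equivalences carried by the identity functor are allowed.

Over a field of characteristic zero, Davydov \cite{dav} attached a number $a$ to every constraint. He proved that a non-zero value $a=q/(1+q)^2$, with $q$ not a non-trivial root of unity, belongs to exactly one class in $Ms(\T_k)$, that of the Hecke category. This result, like the earlier reconstruction theorem of Kazhdan and Wenzl \cite{kw}, rests on semisimplicity, which makes the tensor product a function of the Grothendieck ring.

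Here we treat the non-semisimple case. Call a ring {\em $p$-radical} if its Jacobson radical contains the prime $p$. Put
$$[0]_c=0,\quad [1]_c=1,\quad [n+1]_c=2[n]_c-c[n-1]_c,$$
$$C(k)=\{c\in k^\times:\ [p]_c\in p\,k^\times\},$$
$$\A(k)=\Big\{x+\sum_{r\ge1}t_r(x^p-x)^{p^{r-1}}:\ t_r\in k,\ pt_r=0,\ 1-t_1\in k^\times\Big\}.$$
The last set is a group under substitution. Let $\A^\circ(k)$ be $\A(k)$ for odd $p$, and the subgroup $t_1=0$ for $p=2$. We use an invariant $c$, which equals $4a$ in characteristic zero. The main result (Proposition \ref{main}) says that for every $p$-radical ring
\begin{itemize}
\item the image of $c:h^3(\T_k)\to k$ is $C(k)$;
\item each non-empty fibre is a torsor under $\A^\circ(k)$;
\item $Ms(\T_k)=C(k)/\{\mu^2:\mu\in k^\times,\ 2\mu=2\}$.
\end{itemize}
The exceptional fibres of $a$ over a field of characteristic zero are not considered here.

After some facts on conjugacy (section 2) we show that every constraint comes from isomorphisms between Hecke algebras and the algebras $kS_n$ (section 3). Such isomorphisms are constructed by a change of variables in the degenerate affine Hecke algebra (section 4). The change of variables goes back to Lusztig \cite{lus}. It underlies the isomorphisms of Brundan--Kleshchev \cite{bk} and Rouquier \cite{rou} and their deformations \cite{hm,web}, and its link with formal groups appears in \cite{hmsz}. The new points are that a homomorphism of formal groups gives isomorphisms which respect {\em all} Young subgroups up to conjugacy (section 5), and that all isomorphisms with this property can be listed (sections 6, 7).

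The usual source of constraints is a Drinfeld associator \cite{dr}. The $p$-adic associators of Alekseev, Podkopaeva and \v Severa \cite{aps} converge for arguments of valuation greater than $p/(p-1)^2$. The exact range found here contains all $q$ with $v(q-1)>1/(p-1)$ and part of the boundary (Example \ref{padic}). The infinitesimal problem was studied by Davydov and Elbehiry \cite{de}; see Example \ref{tangent}.

\section{conjugate homomorphisms}
Two homomorphisms of algebras $f,f':B\to A$ are {\em conjugate}, $f\sim f'$, if their module of {\em intertwiners} $\{v\in A: f(b)v=vf'(b)\text{ for all }b\}$ contains a unit. A group acts on its group algebra by conjugation, and a superscript denotes invariants.

For any ring $R_0$ the ring $(1+pR_0)^{-1}R_0$ is $p$-radical and has the same reduction modulo $p$. In particular every $p$-radical ring is a directed union of noetherian $p$-radical subrings.

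\begin{prop}\label{conj}
Let $k$ be noetherian, and let the $k$-algebras $A,B$ be free of finite rank.

1. If $k$ is a field and $f\sim f'$ over an extension of $k$, then $f\sim f'$.

2. If $(k,\mathfrak m)$ is local and $f\sim f'$ modulo every $\mathfrak m^j$, then $f\sim f'$.

3. Let $k$ be $p$-radical, with $(k/p)_{\rm red}$ a localization of $\F_p[t]$, and let $P\subset G$ be finite groups. A homomorphism $kP\to kG$ which is conjugate to the inclusion over the localization at every maximal ideal is conjugate to it over $k$.
\end{prop}
\begin{pf}
1. This is the Noether--Deuring theorem for the two $(B,A)$-bimodule structures on $A$.

2. By the Artin--Rees lemma, an intertwiner modulo a high power of $\mathfrak m$ agrees modulo $\mathfrak m$ with a true intertwiner.

3. The intertwiners form a right module $V$ over $C=k\otimes(\Z G)^P$. It is locally free of rank one, hence projective. Let $\overline C$ be the tensor product of $(k/p)_{\rm red}$ with the semisimple quotient of $(\F_pG)^P$. This is a product of matrix algebras over principal ideal domains, so $V\otimes_C\overline C$ is free of rank one. The kernel of $C\to\overline C$ lies in the Jacobson radical, so $V$ has one generator. It is a unit locally, hence a unit.
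\end{pf}

\section{Hecke algebras. compatible families}
Put $s_i=(i,i+1)$ and $P_a=S_a\times S_{n-a}$ for $0<a<n$. For $c\in k$ let $H_n(c)$ be the algebra with generators $e_1,\dots,e_{n-1}$ and relations
$$e_i^2=2e_i,\qquad e_ie_j=e_je_i\quad(|i-j|>1),$$
\begin{equation}\label{cubic}
e_ie_{i+1}e_i-ce_i=e_{i+1}e_ie_{i+1}-ce_{i+1}.
\end{equation}
We identify $H_n(1)$ with $kS_n$ by $e_i=1-s_i$. After adjoining $\hbar$ with $\hbar^2=1-c$, relation (\ref{cubic}) becomes the braid relation for the elements $1+\hbar-e_i$. So $H_n(c)$ is a form of the Hecke algebra, and it is free of rank $n!$ on products of the $e_i$ along one reduced word for each permutation. For invertible $c$ the usual parameter is $q=(1+\hbar)/(1-\hbar)$. Note that
\begin{equation}\label{qn}
[n]_c=\sum_j\binom n{2j+1}(1-c)^j,\qquad [p]_c\equiv(1-c)^{(p-1)/2}\pmod p\ \text{ for odd }p.
\end{equation}
Let $\Hc_c$ be the monoidal category built from the $H_n(c)$ as $\T_k$ is built from the $kS_n$. In both categories we take right modules and write $X$ for the module $k$ in degree one. Then $End(X^{\otimes n})$ is $H_n(c)$, respectively $kS_n$.

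A family of homomorphisms $\phi_n:H_n(c)\to kS_n$ is {\em compatible} if the restriction of $\phi_{a+b}$ to $H_a(c)\otimes H_b(c)$ is conjugate in $kS_{a+b}$ to $\phi_a\otimes\phi_b$, for all $a,b$. It is {\em normalized} if $\phi_2(e_1)=1-s_1$.

By right exactness, a constraint $\psi$ on $\T_k$ is given by units of the algebras $kS_{a+b+d}$ commuting with $S_a\times S_b\times S_d$. So constraints admit base change. Unit constraints exist automatically \cite[\S2.2]{egno}. In $End((X\otimes X)\otimes X)=kS_3$ consider $v_1=1-s_1$ and the conjugate $v_2$ of $1-s_2$ by $\psi_{X,X,X}$. Define
$$c(\psi)=tr(v_1v_2\mid k^3),$$
the trace on the permutation module.

The elements $v_1,v_2$ satisfy (\ref{cubic}) with $c=c(\psi)$. It suffices to check this when $\psi_{X,X,X}$ is replaced by the generic unit of the group algebra, which is defined over a domain of characteristic zero. There the computation of \cite{dav} applies: the $v_i$ coincide on the two linear characters, and have rank one on the two-dimensional representation.

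Mac Lane's coherence theorem now gives a normalized compatible family $\phi^\psi$ with parameter $c(\psi)$. It also makes extension of scalars along $\phi^\psi$ a monoidal functor $F_\psi:\Hc_c\to(\T_k,\psi)$.

{\em In the rest of this section all maximal ideals of $k$ have residue fields of positive characteristic.}

\begin{prop}\label{nec}
For every constraint, $c=c(\psi)$ is invertible and $[n]_c\in nk^\times$ for all $n$.
\end{prop}
\begin{pf}
Let $Q\subset k^n$ and $Q'\subset(k^n)^*$ consist of the vectors with sum of coordinates zero. Their pairing has determinant $n$ in the standard bases. The element $v_i=\phi^\psi_n(e_i)$ is conjugate to $1-s_i$, so it acts on $k^n$ as $\alpha_i\otimes\beta_i$ with unimodular $\alpha_i\in Q$, $\beta_i\in Q'$. Compatibility gives
\begin{equation}\label{cartan}
\beta_i(\alpha_i)=2,\quad \beta_i(\alpha_{i+1})\beta_{i+1}(\alpha_i)=c,\quad \beta_i(\alpha_j)=0\ \ (|i-j|>1).
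\end{equation}
Taking the determinant of this tridiagonal matrix we get
$$[n]_c=n\det(\alpha_i)\det(\beta_i).$$
It remains to show that $c$ and the two determinants are non-zero when $k$ is a field of characteristic $p$.

For odd $p$ the case $n=p$ and (\ref{qn}) give $c=1$. Suppose that $p=2$ and $c=0$. For $n=3$ one of the $\beta_i$ vanishes on both $\alpha_1$ and $\alpha_2$, and it is non-zero on the plane $Q$. So $v_1,v_2$ have the same image. By compatibility $v_1,v_2,v_3$ then have the same image on $k^4$. This is impossible, since the pair $(v_1,v_3)$ is conjugate to $(1-s_1,1-s_3)$. Thus $c\ne0$.

In degree $n+1$ the matrix $(\beta_{j+1}(\alpha_i))_{1\le i,j\le n-1}$ is triangular with non-zero diagonal. So $\alpha_1,\dots,\alpha_{n-1}$ are independent there, and by compatibility also in degree $n$. The same argument applies to the $\beta_i$.
\end{pf}

\begin{prop}\label{iso}
For every constraint, all the $\phi^\psi_n$ are isomorphisms.
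\end{prop}
\begin{pf}
We may take $k$ to be an algebraically closed field of characteristic $p$. For odd $p$ we have $c=1$. For $p=2$ we identify $H_n(c)$ with $kS_n$ by $e_i=\sqrt c\,(1-s_i)$. In both cases we get a compatible family of endomorphisms $f_n$ of $kS_n$. Pull-back along $f_n$ fixes the trivial module $k$. It also fixes $Q$, because the $\alpha_i$ form a basis which can be rescaled to turn the matrix of the action into the Cartan matrix, by (\ref{cartan}).

We claim that $f_n^*$ is the identity of the Grothendieck group. Let $D$ be simple. By induction the Brauer characters of $f_n^*D$ and $D$ agree on every $P_a$, hence off the $n$-cycles. This settles the case $p\mid n$. For $p\nmid n$ it gives
$$[f_n^*D]=[D]+\lambda\sum_j(-1)^j[\Lambda^jQ],\qquad\lambda\in\mathbb Q,$$
since the character of the alternating sum is $n$ on $n$-cycles and $0$ elsewhere.

In this sum the simple module $k$ has positive coefficient, and the simple module $Q$ has negative coefficient. For odd $p$ this follows from Peel's theorem that the $\Lambda^jQ$ are simple and pairwise non-isomorphic \cite[24.1]{jam}. For $p=2$ the sum of the transpositions acts on $\Lambda^jQ$ by $\binom n2-jn$, so terms of opposite sign have no common composition factor. If $D$ is neither $k$ nor $Q$, non-negativity of the multiplicities in $f_n^*D$ forces $\lambda=0$. The claim follows.

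Fix $N\ge2$. Let $\nu=(N(p-1),\dots,2(p-1),p-1)$ and $n=|\nu|$, and obtain $\mu$ by removing the last node of every row. Both are $p$-cores, so the Specht modules $S^\nu,S^\mu$ are simple and projective. The component of $S^\nu|_{S_{n-N}\times S_N}$ in the block of $\mu$ is projective. Its ordinary character is $\chi^\mu$ times the regular character, because the nodes of $\nu/\mu$ lie in different rows and columns. So this component is free over $kS_N$, and $kS_N$ acts faithfully on $S^\nu$. By the claim $f_n^*S^\nu\cong S^\nu$, and by compatibility $\ker f_N$ annihilates this module. Hence $\ker f_N=0$.
\end{pf}

\begin{prop}\label{dict}
1. The map $\psi\mapsto(c(\psi),\phi^\psi)$ identifies $h^3(\T_k)$ with the set of pairs $(c,\phi)$, where $\phi$ is a normalized compatible family of isomorphisms $H_n(c)\to kS_n$, taken up to conjugation in each degree.

2. The monoidal categories $\Hc_c$ and $\Hc_{c'}$ are equivalent if and only if $c'=\mu^2c$ for a unit $\mu$ with $2\mu=2$.
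\end{prop}
\begin{pf}
1. A monoidal structure on the identity functor conjugates each $\phi_n$. It preserves $c$ and the normalization, because $kS_2$ is commutative. If $\psi,\psi'$ give the same pair, then $F_{\psi'}F_\psi^{-1}$ is a monoidal functor whose underlying functor is isomorphic to the identity.

Conversely, a pair $(c,\phi)$ gives an equivalence $F:\Hc_c\to\T_k$, and the conjugating units give natural isomorphisms $F(A\otimes B)\cong F(A)\otimes F(B)$. Transport the constraint of $\Hc_c$ along them. The resulting $\psi$ has parameter $c$, since $e_1-e_2$ is part of a basis of $H_3(c)$, so that (\ref{cubic}) determines $c$. Its family is conjugate to $\phi$.

2. Given $\mu$, send $e_i$ to $\mu e_i$. Conversely let $F:\Hc_{c'}\to\Hc_c$ be a monoidal equivalence. The object $F(X)$ is projective, has no component of degree zero, and has endomorphism algebra $k$. Every non-zero object receives a non-zero map from some tensor power of $F(X)$, so the component of degree one is faithful. Hence $F(X)$ is an invertible $k$-module in degree one.

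Thus $F$ induces isomorphisms $H_n(c')\to H_n(c)$ of the form $e_i\mapsto\mu e_i+\nu$ with $\mu\in k^\times$. The quadratic relation gives $2\mu=2(1-\nu)$ and $(1-\nu)^2=1$. Relation (\ref{cubic}) gives $c'=\mu^2c+2\mu\nu+\nu^2=\mu^2c$. The unit $\mu(1-\nu)$ is as required.
\end{pf}

\section{affine Hecke algebras}
In this section $k$ is noetherian and $p$-adically complete, unless stated otherwise. Write $\wp=\wp(x)=x^p-x$. Let $\Oh_n$ be the completion of $k[x_1,\dots,x_n]$ at the ideal $(p,\wp(x_1),\dots,\wp(x_n))$. It is the product of the power series rings centred at the points of $\{1,\dots,p\}^n$.

The degenerate affine Hecke algebra $\bH_n=k[x_1,\dots,x_n]\otimes kS_n$ has the relations $x_{i+1}=s_ix_is_i+s_i$ and $s_ix_j=x_js_i$ for $j\ne i,i+1$ (see \cite{kl}). The ring $Z$ of symmetric polynomials is central. Let $J\subset Z$ be generated by $p$ and the elementary symmetric polynomials in the $\wp(x_i)$. The $J$-adic completion of $\bH_n$ is $\hH_n=\bH_n\otimes_Z\widehat Z=\Oh_n\otimes kS_n$.

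Invert the differences $x_i-x_j$ in $\Oh_n$, and let $\sigma_i$ interchange $x_i$ and $x_{i+1}$. The standard formula
\begin{equation}\label{emb}
1-s_i=\Big(1+\frac1{x_i-x_{i+1}}\Big)(1-\sigma_i)
\end{equation}
embeds $\hH_n$ in the resulting skew group algebra. (It is triangular with respect to length, with non-zero-divisors on the diagonal.)

Let $L_i=\sum_{j<i}(j,i)$ be the Jucys--Murphy elements. They have integer eigenvalues, so the $\wp(L_i)$ are nilpotent modulo $p$. Hence $x_i\mapsto y+L_i$, $s_i\mapsto s_i$ defines a homomorphism $\ev_y:\hH_n\to\Oh_1S_n$, where $y$ is the variable of $\Oh_1$. It is the $J$-adic completion of the surjection $\bH_n\to k[y]S_n$. Its specialization $\ev_0:\hH_n\to kS_n$ has kernel generated by $x_1$.

A {\em $c$-series} is an element $E\in x\Oh_1^\times$ with $E(1)=1$ and
\begin{equation}\label{add}
E(x+x')\big(1+(1-c)E(x)E(x')\big)=E(x)+E(x').
\end{equation}
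It is odd, so $E(-1)=-1$ and
$$g_E(x)=\frac{x\,(1+E(x))}{(1+x)\,E(x)}\in\Oh_1.$$

\begin{prop}\label{theta}
For a $c$-series $E$ there are homomorphisms
$$\theta^E_n:H_n(c)\to\hH_n,\qquad e_i\mapsto g_E(x_i-x_{i+1})(1-s_i),$$
\begin{equation}\label{phi}
\phi^E_n:H_n(c)\to kS_n,\qquad e_i\mapsto g_E(L_i-L_{i+1})(1-s_i).
\end{equation}
They satisfy $\ev_y\theta^E_n=\phi^E_n$ and $\phi_2^E(e_1)=g_E(1)(1-s_1)$.
\end{prop}
\begin{pf}
Put $\eta_{ij}=1/E(x_i-x_j)=-\eta_{ji}$. By (\ref{emb}) the proposed image of $e_i$ is $v_i=(1+\eta_{i,i+1})(1-\sigma_i)$. So $v_i^2=2v_i$, and distant $v_i$ commute. Let $\mathrm{Alt}$ be the signed sum of the group generated by $\sigma_1,\sigma_2$. Moving all functions to the left gives
$$v_1v_2v_1=\prod_{i<j\le3}(1+\eta_{ij})\,\mathrm{Alt}+(1+\eta_{12}\eta_{23}-\eta_{12}\eta_{13}-\eta_{13}\eta_{23})v_1,$$
and the same formula with $v_1,v_2$ interchanged. By (\ref{add}) the last bracket equals $c$. The other statements follow because only differences of the $x_i$ occur and $L_1-L_2=-s_1$.
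\end{pf}

Over any ring, $\A(k)$ is a group under substitution. Indeed, let $E,E'$ have coefficients $t_r,t'_r$. Modulo $p$, $\wp(E')$ is an additive series in $\wp$ with linear coefficient $1-t'_1$. So $E\circ E'\in\A(k)$, and its $r$-th coefficient is $t'_r+(1-t'_1)^{p^{r-1}}t_r$ plus a combination of $t_1,\dots,t_{r-1}$ with coefficients depending on $t'_1,\dots,t'_r$. Recursion now gives inverses. It also writes each element as a convergent product of {\em elementary} series $x+t\wp^{p^{r-1}}$, $r=1,2,\dots$

The elements of $\A(k)$ are $1$-series. If $pk=0$ there are no others, since for a $1$-series the difference $E-x$ is additive and invariant under $x\mapsto x+1$. For $E\in\A(k)$ the substitution $x_i\mapsto E(x_i)$, $\sigma_i\mapsto\sigma_i$ restricts to an automorphism $\Theta_E$ of $\hH_n$ extending $\theta^E_n$. It preserves the ideals generated by $J$ and by $x_1$. Consequently $\phi^E_n$ is an automorphism of $kS_n$, and
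\begin{equation}\label{comp}
\phi^E_n(L_i)=E(L_i),\qquad \phi_n^{E'}\phi_n^E=\phi_n^{E\circ E'}.
\end{equation}

\section{construction of twistings}
To prove that the families $\phi^E$ are compatible we use a rigidity property of the inclusion $\iota:kS_n\to\hH_n$.

\begin{prop}\label{rigid}
Let $k$ be an artinian local ring with residue field $\kappa$ of characteristic $p$, and $\alpha:kS_n\to\hH_n$ a homomorphism. Suppose that $\alpha$ and $\iota$ are conjugate over $\kappa$, conjugate on every $P_a$, and conjugate after composition with $\ev_y$. Then $\alpha\sim\iota$.
\end{prop}
\begin{pf}
Let $G=S_n$ act on $\bH_n$ by conjugation, first over $\Z$. For the filtration by degree in the $x_i$, the associated graded module has the basis $x_1^{a_1}\cdots x_n^{a_n}w$, which $G$ permutes. Extensions of integral permutation modules split, because $H^1(\Gamma,\Z)=0$ for finite $\Gamma$. So over any ring $\bH_n$ is a permutation module, and
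$$\bH_n=A\oplus B,\qquad A=\bigoplus_j(x_1\cdots x_n)^jkG,$$
where $B$ is a sum of modules $k[G/\Gamma]$ with each $\Gamma$ contained in some $P_a$.

We claim that over $\kappa$ the map
\begin{equation}\label{inj}
H^1(G,\bH_n)\longrightarrow H^1(G,\kappa[y]G)\oplus\bigoplus_aH^1(P_a,\bH_n)
\end{equation}
is injective. By Shapiro's lemma, restriction to the $P_a$ is injective on $H^1(G,B)$. So the kernel lies in $H^1(G,A)$. The polynomial $\ev_y(x_1\cdots x_n)=\prod(y+L_i)$ is monic of degree $n$ with central coefficients. Hence $\kappa[y]G=\bigoplus_{i<n}y^i\ev_y(A)$, and $\ev_y$ is a split injection on $A$. This proves the claim. The map (\ref{inj}) is $Z$-linear, so it stays injective after the flat base change to $\widehat Z$.

Now use induction on the length of $k$. Let $I\cong\kappa$ be a minimal ideal. We may assume $\alpha\equiv\iota$ modulo $I$. Then $w\mapsto\alpha(w)w^{-1}-1$ is a cocycle with values in $I\hH_n\cong\hH_n\otimes_k\kappa$.

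A unit conjugating $\iota$ to $\alpha$ on $P_a$ is $P_a$-invariant modulo $I$. Invariants lift from $k/I$ to $k$, because $\bH_n$ is a permutation module and $\widehat Z$ is flat over $Z$. So the unit can be chosen congruent to $1$, and the cocycle is a coboundary on $P_a$. In the same way its image under $\ev_y$ is a coboundary. By the claim it is a coboundary, that is, $\alpha\sim\iota$.
\end{pf}

\begin{prop}\label{artin}
Let $k$ be as in Proposition \ref{rigid}, $c\in C(k)$, and $E$ a $c$-series. Then every $\phi^E_n$ is an isomorphism, and $\theta^E_n\sim\phi^E_n$ in $\hH_n$. In particular the family $\phi^E$ is compatible.
\end{prop}
\begin{pf}
Call $E$ {\em good} if the first two assertions hold for all $n$. Suppose that they hold in degrees $a$ and $b$, and put $n=a+b$. The restriction of $\theta_n$ to $H_a(c)\otimes H_b(c)$ is $\theta_a\otimes\theta_b$, so it is conjugate to $\phi_a\otimes\phi_b$. Applying $\ev_0$ gives the same for the restriction of $\phi_n$. This proves the last assertion.

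{\em Step 1: $E$ is good if its reduction to $\kappa$ is good.} The $\phi_n$ are isomorphisms by Nakayama's lemma. By induction on $n$ and the preceding paragraph, $\alpha=\theta_n\phi_n^{-1}$ is conjugate to $\iota$ on every $P_a$. Also $\ev_y\alpha=\ev_y\iota$. So Proposition \ref{rigid} applies.

From now on $k=\kappa$ is a field. It suffices to prove conjugacy modulo each $J^j$. Indeed, the spaces of intertwiners modulo $J^j$ are finite-dimensional, so the Mittag-Leffler condition then gives a true intertwiner which is invertible modulo $J$. By Proposition \ref{conj}.1 we may therefore extend the field.

{\em Step 2: $c=1$.} Now $E\in\A(\kappa)$. Fix $n$ and $j$. Since the $\Theta_E$ act on $\hH_n/J^j\hH_n$, the property ``$\theta^E_n\sim\phi^E_n$ modulo $J^j$'' is preserved under composition of series. Put $E_t=x+t(E-x)$. By Step 1 this series is good over each ring $\kappa[t]/(t^m)$, as it reduces to $x$. By Proposition \ref{conj}.2 it has the property over $\kappa[t]_{(t)}$, hence over $\kappa(t)$. The same argument at $t=1$ applies to $E\circ E_t^{-1}$. So $E$ has the property over $\kappa(t)$, and therefore over $\kappa$.

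{\em Step 3: $c\ne1$.} By (\ref{qn}) this forces $p=2$. Adjoin $\hbar$ to the field. Then $D=(1-\hbar)E/(1-\hbar E)$ is a $1$-series by (\ref{add}), and $1+1/E=(1-\hbar)(1+1/D)$. So $\theta^E_n$ is the composite of $\theta^D_n$ with the isomorphism $H_n(c)\to H_n(1)$, $e_i\mapsto(1-\hbar)e_i$. Apply Step 2.
\end{pf}

\begin{prop}\label{exist}
Let $k$ be $p$-radical.

1. For every $c\in C(k)$ there is a normalized compatible family of isomorphisms $H_n(c)\to kS_n$.

2. For $E\in\A(k)$, formula (\ref{phi}) defines a compatible family of automorphisms satisfying (\ref{comp}). It is normalized if and only if $E\in\A^\circ(k)$.
\end{prop}
\begin{pf}
1. It suffices to treat the universal ring $R=(1+pR_0)^{-1}R_0$, where
$$R_0=\Z[c^{\pm1},u^{\pm1}]/([p]_c-pu)\ \text{ for odd }p,\qquad R_0=\Z[c^{\pm1}]\ \text{ for }p=2.$$
It has no $p$-torsion, and its $p$-adic completion $\widehat R$ is faithfully flat over it. In particular $\widehat R\cap R[1/p]=R$.

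In $\widehat R[\hbar]$ we have $q-1=2\hbar/(1-\hbar)$, so $(q-1)^{p-1}$ is divisible by $p$ (use (\ref{qn}) for odd $p$). Since $v_p(j!)\le(j-1)/(p-1)$, the series
$$D(x)=\sum_{j\ge1}\frac{(q-1)^{j-1}}{j!}\,x(x-1)\cdots(x-j+1)$$
converges in $\Oh_1$. Vandermonde's identity gives
$$D(x+x')=D(x)+D(x')+(q-1)D(x)D(x').$$
The values of $D/x$ at $j=1,\dots,p$ are the units $(1-\hbar)^{1-j}[j]_c/j$, so $D/x$ is a unit. The series $1-\hbar+\hbar D$ is a unit too. For odd $p$ this holds because $\hbar$ lies in the radical, and for $p=2$ its values at $0,1$ are $1-\hbar,1$. It follows by substitution that
$$E=D/(1-\hbar+\hbar D)$$
is a $c$-series.

The series $1+(1-c)E$ is a unit for the same reasons (for $p=2$ its values at $0,1$ are $1,2-c$). So (\ref{add}) shows recursively that $E(d)\in R$ for all integers $d$. As there is no $p$-torsion, a series is determined by its values at the integers. Hence $E$ is invariant under $\hbar\mapsto-\hbar$ and is defined over $\widehat R$. The family $\phi^E$ is normalized, since $2g_E(1)=2$.

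This family descends to $R$. In Young's seminormal form $L_i-L_{i+1}$ is diagonal with non-zero integer eigenvalues $d$, and $1-s_i$ vanishes on the eigenspace $d=-1$. If $\pi_d\in\mathbb QS_n$ are the spectral projectors, then
$$\phi_n^E(e_i)=\sum_{d\ne0,-1}g_E(d)\,\pi_d\,(1-s_i).$$
Here $E(d)/d$ is a unit of $R$, so $g_E(d)\in R[1/p]$. Thus $\phi^E_n(e_i)$ has coefficients in $\widehat R\cap R[1/p]=R$.

By Proposition \ref{artin}, $\phi^E$ is a compatible family of isomorphisms over every $R/\mathfrak m^j$, with $\mathfrak m$ maximal. So the $\phi_n$ are isomorphisms over $R$. Parts 2 and 3 of Proposition \ref{conj}, applied to $\phi_{a+b}\circ(\phi_a\otimes\phi_b)^{-1}$, give compatibility over $R$.

2. Here $g_E(x)=e(x+1)/e(x)$ with $e=E/x$. For fixed $n$ only finitely many $t_r$ contribute to (\ref{phi}), because $\wp(L_i-L_{i+1})$ is nilpotent modulo $p$. The denominator is invertible, as one sees over the residue fields. The defining relations, bijectivity and (\ref{comp}) can be checked over a noetherian $p$-radical subring, and then over its artinian local quotients, where they are known.

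It is enough to prove compatibility for elementary series. For these the universal ring is obtained from $R_0=\Z[t]/(pt)$, with $1-t$ inverted if $r=1$. Propositions \ref{artin} and \ref{conj} apply as above. Finally $g_E(1)=e(2)$ equals $1$ for odd $p$, and $1+t_1$ for $p=2$.
\end{pf}

\section{parabolically inner automorphisms}
Let $k$ be $p$-radical, $N\ge3$ and $G=S_N$. An automorphism $f$ of $kG$ is {\em parabolically inner} if its restriction to every $kP_a$ is conjugate to the inclusion. These automorphisms form a group. Let $\tau:kG\to k$ be the coefficient of $1$. Fix an $N$-cycle $\gamma$ and an $(N-1)$-cycle $h$. Let $K$ be the sum of all $N$-cycles and $z=\sum L_i$ the sum of all transpositions. Put
$$\omega(f)=\tau(f(\gamma)).$$
The trace $\tau f$ agrees with $\tau$ on all permutations other than $N$-cycles, so
\begin{equation}\label{form}
\tau(f(x))=\tau\big((1+\omega(f)K)x\big)\qquad(x\in kG).
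\end{equation}

\begin{prop}\label{omega}
For a parabolically inner automorphism $f$,
$$\binom Na\omega(f)=0\quad(0<a<N),\qquad \tau\big((f(z)-z)h\big)=(N-1)\omega(f).$$
Moreover $\omega(f)=0$ if and only if $f(z)=z$.
\end{prop}
\begin{pf}
Let $y$ be central in $kP_a$, and put $\tilde y=\sum_{w\in G/P_a}wyw^{-1}$. We claim that
$$\tau(\tilde yf(x))=\tau(\tilde yx)\qquad(x\in kG).$$
We may assume that $f$ is the identity on $P_a$. Then $f$ is an automorphism of the free right $kP_a$-module $kG$, and it conjugates left multiplication by $x$ into left multiplication by $f(x)$. So these two operators have the same Hattori--Stallings trace in $kP_a/[kP_a,kP_a]$. Applying $\tau(y\,\cdot)$ proves the claim.

The choice $y=1$, $x=\gamma$ gives the first formula. Since $f(z)$ is central and $f(h)$ is conjugate to $h$, we have $\tau(f(z)h)=\tau(f(zh))$. Exactly $N-1$ terms of $zh$ are $N$-cycles, which gives the second formula. Together they show that $f(z)=z$ implies $\omega(f)=0$.

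For $a=2$ and $y=s_1$ we have $\tilde y=z$. If $\omega(f)=0$, the claim and (\ref{form}) give $\tau(zf(x))=\tau(zx)=\tau(f(z)f(x))$ for all $x$. So $f(z)=z$.
\end{pf}

We need two facts which hold over any ring. The centre $Z(kS_n)$ consists of the symmetric polynomials in $L_1,\dots,L_n$ \cite[1.9]{mur}. Secondly, with $s=s_{N-1}$ and $Y=Z(kS_{N-2})[L_{N-1},L_N]$,
\begin{equation}\label{olsh}
(kG)^{S_{N-1}}=Z(kS_{N-1})[L_N],\qquad (kG)^{S_{N-2}}=Y+Ys.
\end{equation}
This is Olshanskii's lemma \cite[2.1.1]{kl}, whose proof is integral. Namely, modulo permutations which move fewer of the points $1,\dots,N-2$, every $S_{N-2}$-orbit sum equals $L_{N-1}^a(L_N-s)^bK'w$, where $K'$ is a class sum of $S_{N-2}$ and $w\in\{1,s\}$. This element lies in the algebra $Y+Ys$. The first equality is proved in the same way.

\begin{prop}\label{inner}
A parabolically inner automorphism $f$ with $\omega(f)=0$ is inner.
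\end{prop}
\begin{pf}
{\em Step 1: derivations.} Over a field, let $\partial$ be a derivation of $kG$ which is inner on every $kP_a$ and has $\tau(\partial\gamma)=0$. We show that $\partial$ is inner. Its class lies in
$$H^1(G,kG)=\bigoplus_{[x]}Hom(C_G(x),k),$$
where the component at $x$ sends $w$ to the coefficient of $x$ in $\partial(w)w^{-1}$. It vanishes unless $w$ is an $N$-cycle. If $x$ is not an $N$-cycle, $C_G(x)$ is generated by the cycles of $x$ and by involutions, so the component is zero. For $x=\gamma^{-1}$ the centralizer is generated by $\gamma$, and the value there is $\tau(\partial\gamma)=0$.

{\em Step 2: contraction by a grading.} In this step and the next, $k$ is an algebraically closed field. We may assume that $f$ is the identity on $S_{N-1}$. It fixes $z$, so it is the identity on the subalgebra $U$ generated by $S_{N-1}$ and $L_N$. Note that $Z(kG)\subset Y\subset U$.

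Let $\Gamma$ be the group of parabolically inner automorphisms which are the identity on $U$. The conjugacy class of the inclusion $kP_a\to kG$ is smooth and locally closed, and by a dimension count its tangent space consists of the inner derivations. So $\Gamma$ is a locally closed, hence closed, subgroup of $Aut(kG)$. The function $\omega$ vanishes on $\Gamma$ by Proposition \ref{omega}. By Step 1 the Lie algebra of $\Gamma$ consists of commutators with elements centralizing $U$. Conjugations by units centralizing $U$ form a connected subgroup of $\Gamma$ with the dimension of this space of commutators. So the identity component of $\Gamma$ consists of inner automorphisms.

For $u\in k^\times$ let $E_u\in\A(k)$ be the series equal to $i+u(x-i)$ at each point $i\in\F_p$. The automorphisms $\rho_u=\phi_N^{E_u}$ form an algebraic action of $k^\times$, that is, a grading of $kG$. (It is a version of the grading of \cite{bk}.) They preserve $U$ and $Y$, and they belong to compatible families, so they normalize $\Gamma$.

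Let $\epsilon_{ij}\in\Oh_N$ be the idempotent of the components where $(x_{N-1},x_N)=(i,j)\in\F_p^2$. With $\delta=x_{N-1}-x_N$ and $\sigma=\sigma_{N-1}$ put
$$\chi_{ij}=\begin{cases}
\delta^{-1}(1-\sigma)\epsilon_{ij},&i=j,\\
(1+\delta)\sigma\epsilon_{ij},&i=j+1,\\
\sigma\epsilon_{ij}&\text{otherwise.}
\end{cases}$$
These elements are homogeneous for the $\Theta_{E_u}$, of degrees $-1,1,0$. By (\ref{emb}), $(1-s)\epsilon_{ij}$ is an invertible function of $x_{N-1},x_N$ times $\chi_{ij}$, plus a function of $x_{N-1},x_N$. So $\chi_{ij}\in\hH_N$.

Fix a block $B$ of $kG$, and use the same letters for images in $B$. The algebra $B$ is generated by $U$ and the $\chi_{ij}$. By (\ref{olsh}) the centralizer of $S_{N-2}$ in $B$ is $Y+\sum Y\chi_{ij}$. The algebra $k[L_1,\dots,L_N]$ is generated by idempotents of degree $0$ and nilpotent elements of degree $1$. The algebra $Y\epsilon_{ij}$ is local or zero, since $B$, $i$ and $j$ determine the multiset of eigenvalues of $L_1,\dots,L_{N-2}$. Thus $Y\epsilon_{ij}$ is non-negatively graded, with part of degree zero $k\epsilon_{ij}$.

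The map $f$ is $Y$-bilinear and preserves the centralizer of $S_{N-2}$. Hence $f(\chi_{ij})$ lies in $Y\chi_{ij}$ for $i\ne j$, and in $Y\chi_{ii}+Y\epsilon_{ii}$ for $i=j$. In both cases
$$f(\chi_{ij})=\xi_{ij}\chi_{ij}+\text{terms of higher degree},\qquad\xi_{ij}\in k.$$
This holds in all blocks, and also for $f^{-1}$. So $f_0=\lim_{u\to0}\rho_uf\rho_u^{-1}$ exists in $Aut(kG)$. It lies in the same component of $\Gamma$ as $f$, and it remains to prove that $f_0$ is inner on each block $B$.

{\em Step 3: the limit is inner.} We have $f_0(\chi_{ij})=\xi_{ij}\chi_{ij}$. The relation $\chi_{ii}L_{N-1}-L_N\chi_{ii}=\epsilon_{ii}$ shows that we may take $\xi_{ii}=1$. Put $\epsilon_j=\sum_i\epsilon_{ij}$ and $B_{ij}=\epsilon_iB\epsilon_j$. The $\epsilon_j$ commute with $U$, we have $\chi_{ij}\in B_{ij}$, and $B=U+UsU=U+\sum U\chi_{ij}U$. So $f_0$ acts on $B_{ij}$ by the scalar $\xi_{ij}$, and
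\begin{equation}\label{coc}
\xi_{ij}\xi_{jl}=\xi_{il}\qquad\text{if }B_{ij}B_{jl}\ne0.
\end{equation}
Since $\tau$ is non-degenerate, $B_{ij}\ne0$ implies $B_{ij}B_{ji}\neq0$ and $\xi_{ij}\xi_{ji}=1$. If there are $\eta_i\in k^\times$ with $\xi_{ij}=\eta_i/\eta_j$ whenever $B_{ij}\ne0$, then $f_0$ is conjugation by $\sum\eta_i\epsilon_i$. There are four cases.

(a) {\em The $p$-core of $B$ is non-empty.} Let $j$ be the residue of one of its removable nodes. On the Grothendieck group of $B$, the functors of $j$-induction and $j$-restriction satisfy $\mathrm{Ind}_j\mathrm{Res}_j-\mathrm{Res}_j\mathrm{Ind}_j=d$, where $d$ is the number of removable minus the number of addable $j$-nodes of the core \cite[Ch.~9, 11]{kl}. A core cannot have $j$-nodes of both kinds, so $d>0$. Hence $\epsilon_j$ annihilates no simple $B$-module, and $B=B\epsilon_jB$. Take $\eta_i=\xi_{ij}$ for those $i$ with $\epsilon_i\ne0$.

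In the other cases the core is empty, so $B$ is the principal block.

(b) {\em $N$ is not a power of $p$.} Choose $P=P_a$ of index prime to $p$, and a unit $v\in kG$ with $f_0(w)=vwv^{-1}$ on $P$. Put
$$m=\sum_{w\in G/P}f_0(w)vw^{-1},\qquad m'=\sum_{w\in G/P}wv^{-1}f_0(w)^{-1}.$$
Then $f_0(x)m=mx$ for all $x$, and $m'm$ is central. The map $f_0$ preserves the augmentation, since each $f_0(s_i)$ is conjugate to $s_i$. So $m'm$ has augmentation $[G:P]^2\ne0$, and $m$ is invertible in $B$.

(c) {\em $N=p$.} The partitions in $B$ are the hooks. Lifting the idempotents to characteristic zero shows that $B_{ij}\ne0$ only if some hook has removable nodes of residues $i$ and $j$. For $i\ne j$ this means $\{i,j\}=\{-a,-a-1\}$ with $1\le a\le p-2$. These pairs are the edges of a path, so the $\eta_i$ exist.

(d) {\em $N=p^r$ with $r\ge2$.} For $p=2$ there are only two residues, and the $\eta_i$ exist. For odd $p$ take
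$$\lambda=\Big(N-\binom p2,\ p-1,\ p-2,\dots,1\Big).$$
The $p$ hook lengths of its first column are distinct modulo $p$, so its core is empty. Row $a$ ends in a removable node of residue $i_a=1-2a$, so every residue occurs once.

The Specht module has Murphy's basis $m_T$, indexed by standard tableaux \cite[Ch.~3]{mat}. Let $\ell(T)$ be the length of the permutation taking the row-reading tableau to $T$, and filter the module by $\ell$. Each $L_i$ preserves the filtration, and acts on $m_T$ in the graded module by the residue of $i$ in $T$. Each $s_i$ raises the filtration by at most one, and $s_im_T=m_{s_iT}$ if $s_iT$ is standard.

Let $T$ have $N-2,N-1,N$ at the ends of rows $a<b<d$. Then
$$\epsilon_{i_a}s_{N-1}s_{N-2}\,\epsilon_{i_b}s_{N-1}\,\epsilon_{i_d}m_T$$
is a basis vector of length $\ell(T)+3$ plus shorter ones. So $B_{i_ai_b}B_{i_bi_d}\ne0$, and by (\ref{coc}) we can take $\eta_{i_a}=\xi_{i_ai_p}$.

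{\em Step 4: rings.} Proposition \ref{conj}.1 gives the result over all fields. For artinian local rings use induction on the length. If $f$ is the identity modulo a minimal ideal, then $f-\mathrm{id}$ is a derivation over the residue field. It is inner on each $P_a$, because invariants of the permutation module $kG$ lift. So Step 1 applies. Proposition \ref{conj}.2 then covers noetherian local rings.

In general we may assume that $k$ is noetherian and that $f$ is the identity on $S_{N-1}$. By the local case, the intertwiners of $f$ and the identity form an invertible $Z(kG)$-module $V$. It lies in $C=(kG)^{S_{N-1}}$, and multiplication $V\otimes_{Z(kG)}C\to C$ is an isomorphism. By (\ref{olsh}) the algebra $(\F_pG)^{S_{N-1}}$ is commutative, with all residue fields equal to $\F_p$. So the character $Z(kG)\to k/p$ of each block extends to $C$. Therefore $V$ becomes free over $\prod_{\rm blocks}k/p$. This ring is the quotient of $Z(kG)$ by an ideal in the Jacobson radical. Hence $V$ is free, and its generator is a unit.
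\end{pf}

\section{free tensor category. classification}
Let $\G(k)$ be the group of normalized compatible families of automorphisms of the algebras $kS_n$, modulo inner automorphisms in each degree.

\begin{prop}\label{group}
For a $p$-radical ring, $E\mapsto\phi^E$ is an anti-isomorphism from $\A^\circ(k)$ onto $\G(k)$.
\end{prop}
\begin{pf}
Let $\G_n$ consist of the families which are inner in degrees less than $n$. Then $\G_3=\G(k)$, and $\bigcap\G_n$ is trivial. For $f\in\G_n$ the automorphism $f_n$ is parabolically inner. By (\ref{form}) and Proposition \ref{inner}, two families $f,f'\in\G_n$ agree modulo $\G_{n+1}$ exactly when $\omega(f_n)=\omega(f'_n)$.

By Proposition \ref{omega}, $\omega(f_n)=0$ unless $n$ is a power of $p$, and in that case $p\,\omega(f_n)=0$. The element $1+\omega(f_n)K$ is a unit, since the form (\ref{form}) is non-degenerate. For $n=p$ its augmentation is $1-\omega(f_n)$, which is therefore a unit. Thus $\omega(f_{p^s})$ satisfies the conditions imposed on the coefficient $t_s$.

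We claim that if $p^s\ge3$ and $E\in\A^\circ(k)$ has $t_r=0$ for $r<s$, then
$$\phi^E\in\G_{p^s},\qquad\omega(\phi^E_{p^s})=t_s.$$
Let $n$ be a power of $p$ with $3\le n\le p^s$, and assume by induction that $\phi^E\in\G_n$. By (\ref{comp}) and additivity,
$$\phi^E_n(z)-z=\sum_{r\ge s}t_r\big(z^{p^r}-z^{p^{r-1}}\big).$$
The element $h^{p^r}$ is conjugate to $h$. In characteristic $p$ the $p$-th power map is additive modulo commutators. So
$$\tau(z^{p^r}h)=\tau\big((zh)^{p^r}\big)\equiv\#\{\text{transpositions }w:\ (wh)^{p^r}=1\}\pmod p.$$
Proposition \ref{omega} now gives $(n-1)\omega(\phi^E_n)=\sum_{r\ge s}t_rm_r$, where $m_r$ counts the transpositions $w$ for which $wh$ has order $p^r$. We have $m_r=0$ for $p^r>n$, and $m_r=n-1$ for $p^r=n$. The claim follows.

The claim gives injectivity at once. It also shows that any family in $\G_{p^s}$ can be moved into $\G_{p^{s+1}}$ by the elementary series of index $s$ with a suitable coefficient. The product of these successive corrections converges in $\A^\circ(k)$, which gives surjectivity.
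\end{pf}

\begin{prop}\label{main}
Let $k$ be a commutative ring whose Jacobson radical contains the prime $p$.

1. The image of $c:h^3(\T_k)\to k$ is $C(k)=\{c\in k^\times:[p]_c\in pk^\times\}$.

2. The group $\A^\circ(k)$ acts simply transitively on every non-empty fibre.

3. Every twisting $(\T_k,\psi)$ is monoidally equivalent to $\Hc_{c(\psi)}$, and $c$ induces a bijection
$$Ms(\T_k)\ \longrightarrow\ C(k)/\{\mu^2:\ \mu\in k^\times,\ 2\mu=2\}.$$
In particular $Ms(\T_k)=C(k)$ if $2$ is not a zero divisor.
\end{prop}
\begin{pf}
The image lies in $C(k)$ by Proposition \ref{nec}, and fills it by Propositions \ref{exist}.1 and \ref{dict}.1. By Proposition \ref{dict}.1, $\G(k)$ acts simply transitively on each non-empty fibre by composition. So part 2 follows from Proposition \ref{group}. Part 3 follows from part 1 and Propositions \ref{iso} and \ref{dict}.2.
\end{pf}

\begin{exam}{\rm
Let $k$ be a field of characteristic $p$. Expansion at $x=0$ identifies $\A(k)$ with the group of series $u_0x+u_1x^p+u_2x^{p^2}+\cdots$, $u_0\ne0$. This is the automorphism group of the additive formal group. For odd $p$ the set $Ms(\T_k)$ is one point, and $h^3(\T_k)$ is in bijection with this group. For $p=2$ we get $Ms(\T_k)=k^\times/k^{\times2}$, which is one point exactly when $k$ is perfect.
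}\end{exam}

\begin{exam}\label{padic}{\rm
If a $p$-radical ring has no $p$-torsion, then $h^3(\T_k)=Ms(\T_k)=C(k)$. For the $p$-adic integers this set is
$$\Z_2^\times\ \ (p=2),\qquad \{c\equiv1,7\bmod9\}\ \ (p=3),\qquad 1+p\Z_p\ \ (p\ge5).$$
More generally let $k$ be the ring of integers of a $p$-adic field, with $v(p)=1$, and let $q\in k^\times$, $q\neq-1$. The value $c=4q/(1+q)^2$ occurs if and only if $v(1+q+\dots+q^{p-1})=1$. This holds for $v(q-1)>1/(p-1)$ and fails for $v(q-1)<1/(p-1)$. On the boundary it holds unless $(q-1)^{p-1}/p$ has residue $-1$.
}\end{exam}

\begin{exam}{\rm
Section 3 applies to $k=\Z$. There $c=\pm1$ and $[3]_c=4-c=\pm3$, so $c=1$. Hence $Ms(\T_\Z)$ is one point.
}\end{exam}

\begin{exam}\label{tangent}{\rm
Let $\kappa$ be a field. In characteristic zero the tangent cohomology $H^3(\T_\kappa)$ is one-dimensional \cite{de}. In characteristic $p$, the series $x+\varepsilon\sum_{r\ge2}a_r\wp^{p^{r-1}}$ over $\kappa[\varepsilon]/(\varepsilon^2)$ give first-order deformations of the standard constraint. Their classes depend linearly on $(a_r)$, and they are distinct by Proposition \ref{main}. So $H^3(\T_\kappa)$ is infinite-dimensional. Thus the description announced in the introduction of the preprint \cite{de} for odd characteristic requires characteristic zero.
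}\end{exam}

\end{document}
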